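\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}

\newcommand\X{\mathcal{X}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PW{\mathcal{P}_W}
\newcommand\ind{\mathds{1}}
\newcommand\e{\mathrm{e}}
\newcommand\Dt{\Delta t}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Birkhoff--Hopf inequality with defect\\ and the long time stability of Feynman--Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of Feynman--Kac semigroups on unbounded spaces is usually derived from a Lyapunov condition, a minorization condition, and either some regularity or a Harnack inequality valid at all times. We replace these assumptions by a single one-step inequality: Birkhoff's cross-ratio condition, up to an additive defect. It yields an explicit forgetting estimate for arbitrary sequences of positive kernels on a measurable space. The stability threshold is sharp, and the exponential rate is optimal up to a universal factor. For a single kernel, the condition imposed on some power is necessary and sufficient for geometric ergodicity. We deduce a time-inhomogeneous Harris theorem with a polynomial rate, an exact criterion for Metropolis kernels, and convergence estimates for Euler schemes on $\R^d$ that are uniform in the time step.
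\end{abstract}

\textbf{Key words}: Feynman--Kac dynamics; ergodicity; Birkhoff contraction; time-inhomogeneous products.

\section{Introduction}

Weighting the paths of a Markov chain and renormalizing produces a nonlinear flow of probability measures. Such flows describe optimal filters, killed processes conditioned to survive, and Diffusion Monte Carlo algorithms. In each case one wants to know whether the flow forgets its initial condition, and how fast.

When the rows of the weighted kernel are uniformly comparable, the theorem of Birkhoff and Hopf~\cite{birkhoff,hopf} gives the optimal rate, even for kernels that change at every step. This hypothesis typically fails on unbounded spaces. There, Ferré, Rousset and Stoltz~\cite[Theorem~1]{FRS} proved geometric ergodicity for a fixed kernel on a Polish space. They assume a Lyapunov condition with arbitrarily small contraction factor, a minorization on every compact set, irreducibility, and a local strong Feller property. Their rate depends on an unknown eigenvector. They left open the case of Metropolis kernels, and estimates uniform in the time step on unbounded spaces.

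The purpose of this paper is to extend the Birkhoff--Hopf estimate to a class of kernels which contains the setting of~\cite{FRS}, and to determine the resulting rate up to a universal factor.

Several works have already gone beyond~\cite{FRS}. Champagnat and Villemonais~\cite{CV} and Bansaye, Cloez, Gabriel and Marguet~\cite{BCGM} need no regularity. The criterion of~\cite{BCGM} is necessary and sufficient, with explicit constants; see also~\cite{FGM} for constructive estimates. The criteria of~\cite{CV,BCGM} concern a fixed semigroup, and they include a comparison, at all times, of the masses issued from different points. Velleret~\cite{velleret} obtains this comparison from a domination that holds up to a small remainder. Villemonais~\cite{villemonais} deduces quasi-compactness from a domination of the same kind. This gives the most general qualitative extension of~\cite{FRS} known to us, but no rate. For time-dependent kernels, the practical criteria of~\cite{whiteley,DHJ} rely on two-sided density bounds on the level sets of a Lyapunov function, and those of~\cite{DG} on confinement by the potential.

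We now describe our main result in the simplest setting, without weight function. Let $Q_1,Q_2,\dots$ be positive kernels, and set
\[
Z_n(\mu)=\mu(Q_1\cdots Q_n\ind),\qquad \Phi_n(\mu)=\frac{\mu Q_1\cdots Q_n}{Z_n(\mu)}.
\]
Suppose that each kernel $Q=Q_k$ satisfies $Q\ind\leq B$ and, for all points $x,y$ and all $0\leq\varphi,\psi\leq1$,
\[
\big(Q\varphi(x)-\gamma\big)_+\big(Q\psi(y)-\gamma\big)_+\leq M^2\,Q\varphi(y)\,Q\psi(x).
\]
For $\gamma=0$ this is Birkhoff's condition. The defect $\gamma\in(0,B]$ absorbs the points far from the center of the space, the tails of the kernel, and its singular part. We prove that
\[
\|\Phi_n(\mu)-\Phi_n(\nu)\|_{\mathrm{TV}}\leq 2\left(\frac{(\gamma B)^n}{Z_n(\mu)Z_n(\nu)}\right)^{p},
\qquad p=\frac{2}{M\big(5+\log(B/\gamma)\big)}.
\]
The flow is therefore stable as soon as the mass grows at a rate larger than $\sqrt{\gamma B}$. This threshold cannot be lowered. The exponent $p$ that we actually obtain is slightly larger than the one above. It is always within a factor~$7$ of the best possible one, and for $M\geq2$ this factor tends to~$1$ as $\gamma/B\to0$.

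The paper is organized as follows. Section~\ref{sec:results} contains the forgetting estimate, its consequences for a single kernel, its optimality, and a criterion of Harris type. Section~\ref{sec:applications} recovers the theorem of~\cite{FRS} and treats the two open cases mentioned above. Section~\ref{sec:discussion} discusses the method and its limits. The lemmas are proved in the appendices.

\section{Results}\label{sec:results}

\subsection{Framework}

Let $\X$ be a measurable space and $W:\X\to[1,+\infty)$ a measurable function. For a function $\varphi$ and a signed measure $\xi$, we write $\|\varphi\|_W=\sup|\varphi|/W$ and $\|\xi\|_W=|\xi|(W)$. The index is dropped when $W=\ind$. We denote by $\PW$ the set of probability measures with $\mu(W)<+\infty$. All functions and sets are measurable, and all kernels are nonnegative with $\|Q\|_W:=\|QW\|_W<+\infty$. The typical example is $Q=\e^fP$ with $P$ a Markov kernel.

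Given kernels $(Q_k)_{k\geq1}$, let $Q_{j,k}=Q_{j+1}\cdots Q_k$, with $Q_{k,k}=\mathrm{Id}$. For $\mu\in\PW$, set
\[
Z_k(\mu)=\frac{\mu(Q_{0,k}W)}{\mu(W)},\qquad
\Phi_k(\mu)=\frac{\mu Q_{0,k}}{\mu(Q_{0,k}\ind)},\qquad
\Psi_k(\mu)=\frac{\mu Q_{0,k}}{\mu(Q_{0,k}W)}.
\]
The last two measures are defined when $Z_k(\mu)>0$, and differ only by their normalization. Estimates are simpler for $\Psi_k$, and they transfer to $\Phi_k$ as follows. Let $\Psi,\Psi'$ be positive measures with $\Psi(W)=\Psi'(W)=1$, and let $\Phi,\Phi'$ be the associated probability measures. Then $\Phi-\Phi'=\big[\Psi-\Psi'-(\Psi-\Psi')(\ind)\,\Phi'\big]/\Psi(\ind)$ and $\Psi'(\ind)=1/\Phi'(W)$. Hence
\begin{equation}\label{eq:convert}
\|\Phi-\Phi'\|_W\leq4\,\Phi'(W)^2\,\|\Psi-\Psi'\|_W
\qquad\text{whenever}\qquad 2\,\Phi'(W)\|\Psi-\Psi'\|_W\leq1.
\end{equation}

Replacing $Q$ by $\widetilde Q\varphi=Q(W\varphi)/W$ and $\mu$ by $\widetilde\mu=W\mu/\mu(W)$ leaves $Z_k(\mu)$ unchanged and turns $\Psi_k(\mu)$ into $W\Psi_k(\mu)$. We may therefore take $W=\ind$ in the proofs of this section.

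\subsection{Results for sequences of kernels}

Our basic assumption concerns one kernel $Q$ and three constants $0<\gamma\leq B$ and $M\geq1$.

\begin{assumption}[Cross-ratio condition with defect]\label{as:main}
It holds $QW\leq BW$ and, for all $x,y\in\X$ and all $0\leq\varphi,\psi\leq W$,
\begin{equation}\label{eq:cross}
\big(Q\varphi(x)-\gamma W(x)\big)_+\big(Q\psi(y)-\gamma W(y)\big)_+\leq M^2\,Q\varphi(y)\,Q\psi(x).
\end{equation}
\end{assumption}

Inequality~\eqref{eq:cross} holds in particular if there is a set $K$ such that $QW\leq\gamma W$ outside $K$ and
\begin{equation}\label{eq:local}
\forall\,x,y\in K,\quad\forall\,0\leq\varphi\leq W,\qquad
\frac{Q\varphi(x)}{W(x)}\leq M\,\frac{Q\varphi(y)}{W(y)}+\gamma.
\end{equation}
It also holds for every kernel with $QW\leq BW$ if we take $\gamma=B$. To the constants of Assumption~\ref{as:main} we associate
\begin{equation}\label{eq:p}
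L=\log\frac B\gamma,\qquad
\ell=\log\Big(1+\frac{2}{M-1}\cdot\frac{L}{L+5}\Big),\qquad
p(M,L)=\frac{\ell}{L+2\ell},
\end{equation}
with the convention $p(M,L)=1/2$ if $M=1$ or $L=0$. The inequality $\log(1+t)\geq2t/(2+t)$ for $t\geq0$ gives
\begin{equation}\label{eq:plower}
\frac{2}{M(L+5)}\leq p(M,L)\leq\frac12.
\end{equation}

The key ingredient is a weighted version of Hopf's oscillation. Fix $p\in(0,1/2]$. For a bounded function $h\geq0$ and $|\varphi|\leq h$, let $[\varphi,h]_p$ be the smallest constant $c$ such that
\[
\forall\,x,y\in\X,\qquad|\varphi(x)h(y)-\varphi(y)h(x)|\leq c\,\big(h(x)h(y)\big)^{1-p}.
\]
For $p=0$ this would be the oscillation of $\varphi/h$. For $p>0$, the ratio may oscillate more where $h$ is small. The following lemma is proved in Appendix~\ref{app:contraction}.

\begin{lemma}\label{lem:contraction}
Let $Q$ satisfy Assumption~\ref{as:main} with $W=\ind$, and let $0<p\leq p(M,L)$. Then, for any bounded $h\geq0$ and any $|\varphi|\leq h$,
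\[
[Q\varphi,Qh]_p\leq(\gamma B)^p\,[\varphi,h]_p.
\]
\end{lemma}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $Q_1,\dots,Q_n$ satisfy Assumption~\ref{as:main} with constants $(B_k,\gamma_k,M_k)$, and let $0<p\leq\min_k p\big(M_k,\log(B_k/\gamma_k)\big)$. Then, for all $\mu,\nu\in\PW$ with $Z_n(\mu)Z_n(\nu)>0$,
\begin{equation}\label{eq:main}
\|\Psi_n(\mu)-\Psi_n(\nu)\|_W\leq2\left(\frac{\prod_{k=1}^n\gamma_kB_k}{Z_n(\mu)\,Z_n(\nu)}\right)^p.
\end{equation}
\end{theorem}

\begin{proof}
Take $W=\ind$, and set $h_n=Q_{0,n}\ind$ and $\omega_n=\prod_k(\gamma_kB_k)^p$. If $|\varphi|\leq1$, then $[\varphi,\ind]_p\leq2$. Applying Lemma~\ref{lem:contraction} to $Q_n,\dots,Q_1$ in turn gives
\begin{equation}\label{eq:pointwise}
\big|Q_{0,n}\varphi(x)\,h_n(y)-Q_{0,n}\varphi(y)\,h_n(x)\big|\leq2\omega_n\big(h_n(x)h_n(y)\big)^{1-p}.
\end{equation}
We integrate against $\mu(dx)\nu(dy)$, use Jensen's inequality on the right-hand side, and divide by $\mu(h_n)\nu(h_n)$. The supremum over $\varphi$ gives~\eqref{eq:main}.
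\end{proof}

Steps about which nothing is known except a bound $B_k$ are allowed, by taking $\gamma_k=B_k$. Note also that $(\gamma/B)^{p(M,L)}\to(M-1)/(M+1)$ as $\gamma\to0$, which is Birkhoff's contraction coefficient.

\subsection{Results for a single kernel}

Let now $Q_k=Q$ for all $k$, and let $\Lambda=\lim_k\|Q^k\|_W^{1/k}$ be the spectral radius. We say that $Q$ is \emph{$W$-geometrically ergodic} if $\Lambda>0$ and there exist $h\geq0$ with $\|h\|_W=1$, $\mu^\star\in\PW$ with $\mu^\star(h)>0$, $C>0$ and $\alpha\in(0,1)$ such that $Qh=\Lambda h$, $\mu^\star Q=\Lambda\mu^\star$ and, for all $k\geq0$ and all $\varphi$,
\begin{equation}\label{eq:geom}
\Big\|\Lambda^{-k}Q^k\varphi-\frac{\mu^\star(\varphi)}{\mu^\star(h)}\,h\Big\|_W\leq C\alpha^k\|\varphi\|_W.
\end{equation}
In this case we write $\Psi^\star=\mu^\star/\mu^\star(W)$.

\begin{theorem}\label{th:hom}
A kernel $Q$ is $W$-geometrically ergodic if and only if, for some $m\geq1$, the kernel $Q^m$ satisfies Assumption~\ref{as:main} with $\gamma B<\Lambda^{2m}$. In this case, let $p=p(M,L)$. Then~\eqref{eq:geom} holds with
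\[
\alpha=\big(\gamma B/\Lambda^{2m}\big)^{p/m}.
\]
Moreover, for all $\mu\in\PW$ with $\mu(h)>0$ and all $n,r\geq0$,
\begin{equation}\label{eq:hom}
\|\Psi_{nm+r}(\mu)-\Psi^\star\|_W\leq2\left(\frac{\mu(Q^rW)}{\Lambda^r\mu(h)}\right)^p\alpha^{nm}.
\end{equation}
In particular $\|\Phi_k(\mu)-\mu^\star\|_W\leq C_\mu\alpha^k$ for some constant $C_\mu$, and $\mu^\star$ is the only fixed point of $\Phi_1$ in $\{\mu\in\PW:\mu(h)>0\}$.
\end{theorem}

Only a lower bound on $\Lambda$ is needed to apply the theorem. For instance, $\Lambda\geq\lambda$ if $Q\psi\geq\lambda\psi$ for some nonzero $0\leq\psi\leq W$.

\begin{proof}
Take $W=\ind$. We first prove sufficiency. Set $S=\Lambda^{-m}Q^m$, $h_n=S^n\ind$ and $\omega=\alpha^m<1$. Since $S$ has spectral radius~$1$, we have $\|h_n\|\geq1$ and $\|h_n\|^{1/n}\to1$.

\textbf{Step 1: the invariant measure.}
Choose points $y_n$ with $h_n(y_n)\geq1/2$, and let $\nu=\sum_{n\geq1}\delta_{y_n}/(n(n+1))$. Then $\nu(h_n)\geq1/(2n(n+1))$, so that $\nu(h_n)^{1/n}\to1$. Let $\pi_n=\nu S^n/\nu(h_n)$. Theorem~\ref{th:main}, applied to $S$ and to the measures $\nu$ and $\pi_1$, gives $\|\pi_{n+1}-\pi_n\|=O(n^{4p}\omega^n)$. Hence $\pi_n$ converges in total variation to a probability measure $\pi$. Passing to the limit in $\pi_nS=\pi_n(h_1)\pi_{n+1}$ gives $\pi S=\pi(h_1)\pi$. Since $\nu(h_n)=\prod_{j<n}\pi_j(h_1)$, we have $\pi(h_1)=\lim_n\nu(h_n)^{1/n}=1$.

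\textbf{Step 2: the eigenfunction.}
We integrate~\eqref{eq:pointwise}, written for $S$, against $\pi(dy)$. Since $\pi(h_n)=1$ and $\|h_n\|\geq1$,
\[
\|S^n\varphi-\pi(\varphi)h_n\|\leq2\omega^n\|h_n\|\,\|\varphi\|.
\]
The choice $\varphi=h_1$ gives $\|h_{n+1}-h_n\|\leq2\|h_1\|\omega^n\|h_n\|$. Thus $(h_n)$ is bounded, and it converges uniformly at speed $\omega^n$ to some $h_\infty\geq0$ with $\pi(h_\infty)=1$. Consequently $S^n$ converges in norm, at speed $\omega^n$, to $\Pi:\varphi\mapsto\pi(\varphi)h_\infty$.

The kernel $Q$ commutes with $\Pi$. Therefore $Qh_\infty=c\,h_\infty$ and $\pi Q=c\,\pi$ with $c=\pi(Qh_\infty)\geq0$. Since $c^m=\Lambda^m$, we have $c=\Lambda$. This proves~\eqref{eq:geom} with $\mu^\star=\pi$ and $h=h_\infty/\|h_\infty\|$.

\textbf{Step 3: the explicit estimate.}
Let $\mu_r=\Phi_r(\mu)$. Since $h\leq1$,
\[
Z_{nm}(\mu_r)\geq\Lambda^{nm}\mu_r(h)=\Lambda^{nm+r}\mu(h)/\mu(Q^r\ind),\qquad Z_{nm}(\mu^\star)=\Lambda^{nm}.
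\]
Theorem~\ref{th:main} gives~\eqref{eq:hom}. The last two assertions follow, for general $W$, from~\eqref{eq:hom} and~\eqref{eq:convert}.

\textbf{Step 4: necessity.}
Assume~\eqref{eq:geom}. The kernels $S_m=\Lambda^{-m}Q^m$ are bounded in norm by some $B'$, and they converge in norm to an operator of rank one. There are thus positive numbers $\varepsilon_m\to0$ such that, for all $x,y$ and all $0\leq\varphi,\psi\leq1$,
\[
S_m\varphi(x)S_m\psi(y)-S_m\varphi(y)S_m\psi(x)\leq\varepsilon_m^2.
\]
For $a,d\geq\varepsilon$ we have $(a-\varepsilon)(d-\varepsilon)\leq ad-\varepsilon^2$. Hence, for large $m$, the kernel $Q^m$ satisfies Assumption~\ref{as:main} with $M=1$, $\gamma=\varepsilon_m\Lambda^m$ and $B=B'\Lambda^m$, and $\gamma B<\Lambda^{2m}$.
\end{proof}

\subsection{Optimality}

By scaling we may take $B=1$. Fix $M\geq1$ and $\gamma=\e^{-L}\in(0,1)$, and define
\[
\bar p=\frac1L\log\frac{M+1}{M-1+2\gamma}.
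\]

\begin{theorem}\label{th:opt}
Consider kernels on $\X=\{1,2\}$ that satisfy Assumption~\ref{as:main} with $W=\ind$ and the constants $(1,\gamma,M)$.
\begin{enumerate}
\item[(i)] There is such a kernel with $\Lambda^2=\gamma B$ which is not geometrically ergodic.
\item[(ii)] For a dense set of $\lambda\in[\sqrt\gamma,1]$, there is a periodic sequence of such kernels for which, at all multiples $n$ of the period, $Z_n\equiv\lambda^n$ and~\eqref{eq:main} is an equality for $\mu=\delta_1$, $\nu=\delta_2$ and the exponent $\bar p$. For $\lambda=1$ the sequence is constant. In particular, \eqref{eq:main} is false for every exponent larger than $\bar p$.
\item[(iii)] It holds $p(M,L)\leq\bar p\leq7\,p(M,L)$. If $M\geq2$, then also $\bar p\leq(1+8/L)\,p(M,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the matrices
\[
J=\begin{pmatrix}0&1\\ \gamma&0\end{pmatrix},\qquad
A=\frac1{M+1}\begin{pmatrix}M+\gamma&1-\gamma\\1-\gamma&M+\gamma\end{pmatrix}.
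\]
They satisfy~\eqref{eq:local} with $K=\{1\}$ and $K=\X$ respectively, and the second row of $J$ has mass $\gamma$. Since $J^2=\gamma\,\mathrm{Id}$, the matrix $J$ proves (i).

The matrix $A$ is stochastic with second eigenvalue $\gamma^{\bar p}$. A product of $i$ factors $A$ and $j$ factors $J^2$ has length $n=i+2j$ and equals $\gamma^jA^i$. For this product, $Z_n\equiv\gamma^j$, the left-hand side of~\eqref{eq:main} is $2\gamma^{i\bar p}$, and the fraction on the right-hand side is $\gamma^i$. This proves (ii), and also $p(M,L)\leq\bar p$ by Theorem~\ref{th:main}.

If $M=1$, then $\bar p=1$ and $p(M,L)=1/2$. Otherwise, let $a=(1-\gamma)(L+5)/L$. From $L/(1+L)\leq1-\gamma\leq\min\{1,2L/(2+L)\}$ we get $1\leq a\leq\min\{5,1+5/L\}$. Hence
\[
L\bar p\leq\log\big(1+a(\e^\ell-1)\big)\leq a\ell,
\qquad\text{so that}\qquad
\frac{\bar p}{p(M,L)}=\frac{L\bar p}{\ell}+2\bar p\leq a+2\bar p.
\]
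We conclude by noting that $\bar p\leq1$, and that $\bar p\leq(\log3)/L$ when $M\geq2$.
\end{proof}

\begin{remark}\label{rem:golden}
It is natural to guess that Theorem~\ref{th:main} holds with the exponent $\bar p$. This is false. The matrix
\[
\begin{pmatrix}1&\gamma&0\\1&0&\gamma\\0&\gamma&0\end{pmatrix}
\]
satisfies Assumption~\ref{as:main} with $B=1+\gamma$ and $M=1$, for which $\bar p=1$. Its characteristic polynomial is $(z-1)(z^2-\gamma^2)-\gamma z$. As $\gamma\to0$, we have $\Lambda\to1$, and there is an eigenvalue equivalent to $-\gamma(1+\sqrt5)/2$. The exponent $\bar p$ would bound its modulus by $\gamma B/\Lambda\sim\gamma$.
\end{remark}

\subsection{A criterion of Harris type}

When~\eqref{eq:local} holds on a fixed set in which mass can remain, the threshold $\sqrt{\gamma B}$ can be lowered to $\gamma$.

\begin{assumption}\label{as:harris}
There exist a nonempty set $K$ and constants $\beta\geq0$, $M\geq1$, $c\in(0,1]$ and $\lambda>\gamma>0$ such that
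\begin{enumerate}
\item[(a)] $Q_kW\leq(\gamma+\beta\ind_K)W$ for all $k$;
\item[(b)] each $Q_k$ satisfies~\eqref{eq:local};
\item[(c)] $Q_{j,k}(W\ind_K)\geq c\lambda^{k-j}W$ on $K$, for all $j\leq k$.
\end{enumerate}
\end{assumption}

Condition (c) is only a lower bound on the growth. It follows from the one-step inequalities $Q_k\psi\geq\lambda\psi$ if $cW\ind_K\leq\psi\leq W\ind_K$. No minorizing measure is required.

\begin{theorem}\label{th:harris}
Under Assumption~\ref{as:harris}, set
\[
\Gamma=\frac{(1+M)(1+\beta/\lambda)}{c^2(1-\gamma/\lambda)^2},\qquad
m=2\left\lceil\frac{\log(3\Gamma^4)}{\log(\lambda/\gamma)}\right\rceil.
\]
Then, for all $k\geq0$ and all $\mu,\nu\in\PW$ that charge $K$,
\[
\|\Psi_k(\mu)-\Psi_k(\nu)\|_W\leq4\left(\frac{\mu(W)\,\nu(W)}{\mu(W\ind_K)\,\nu(W\ind_K)}\right)^{1/\Gamma}\exp\Big(-\frac{\lfloor k/m\rfloor}{6\Gamma}\Big).
\]
If $Q_k=Q$ for all $k$, then $Q$ is $W$-geometrically ergodic. For a single kernel, moreover, (a), (b), $\gamma<\Lambda$ and $\inf_KQ(W\ind_K)/W>0$ imply (c) for every $\lambda\in(\gamma,\Lambda)$.
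\end{theorem}

The condition $\lambda>\gamma$ cannot be relaxed, as $Q=\gamma\,\mathrm{Id}$ on two points shows.

\begin{proof}
Take $W=\ind$ and, by scaling, $\lambda=1$. Write $\Gamma=DE\geq2$ with
\[
D=\frac{1+M}{c(1-\gamma)},\qquad E=\frac{1+\beta}{c(1-\gamma)}.
\]
We show that blocks of $m$ kernels satisfy Assumption~\ref{as:main}. The estimates below are invariant under time shifts.

\textbf{Step 1: a backward and a forward bound.}
Fix $r\geq1$ and $0\leq\varphi\leq1$, and let $I_j(\varphi)=\inf_KQ_{j,r}\varphi$. By (c), $I_j(\varphi)\geq cI_i(\varphi)$ for $j\leq i\leq r$. By (a) and (b), for $j<r$,
\begin{equation}\label{eq:rec1}
\|Q_{j,r}\varphi\|\leq MI_j(\varphi)+\gamma\|Q_{j+1,r}\varphi\|.
\end{equation}
Iterating gives
\begin{equation}\label{eq:back}
\|Q_{j,r}\varphi\|\leq\frac{M}{c(1-\gamma)}I_j(\varphi)+\gamma^{r-j}.
\end{equation}
Next, (a) implies
\begin{equation}\label{eq:rec2}
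Q_{0,j}\ind\leq\gamma\,Q_{0,j-1}\ind+\beta\,Q_{0,j-1}\ind_K,
\end{equation}
and (c) implies $Q_{0,j}\ind_K\geq c\,Q_{0,i}\ind_K$ for $i\leq j$. Therefore
\begin{equation}\label{eq:forward}
Q_{0,j}\ind\leq\frac{\beta}{c(1-\gamma)}Q_{0,j}\ind_K+\gamma^j.
\end{equation}
Since $Q_{0,r}\ind_K\geq c$ on $K$, the bounds~\eqref{eq:back} and~\eqref{eq:forward} give
\begin{equation}\label{eq:growth}
\|Q_{0,r}\ind\|\leq D\inf_KQ_{0,r}\ind\leq\Gamma\inf_KQ_{0,r}\ind_K.
\end{equation}

\textbf{Step 2: the cross-ratio condition.}
Take $r=m$ and $j=m/2$. Set $a=Q_{0,j}\ind_K$, $I=I_j$ and $\widehat B=\|Q_{0,m}\ind\|$. By~\eqref{eq:back} and~\eqref{eq:forward},
\[
a(x)I(\varphi)\leq Q_{0,m}\varphi(x)\leq\big(Ea(x)+\gamma^j\big)\big(DI(\varphi)+\gamma^j\big)
\leq\Gamma a(x)I(\varphi)+\gamma^j\big(E\|a\|+DI(\ind)+1\big).
\]
We have $\widehat B\geq\|a\|I(\ind)$, and each of $\|a\|$, $I(\ind)$, $\widehat B$ is at least $c$. As $D,E\geq1/c$, the last term is at most $3\Gamma\gamma^j\widehat B\leq\Gamma^{-3}\widehat B$. It follows that $Q_{0,m}$ satisfies Assumption~\ref{as:main} with the constants $(\widehat B,\Gamma^{-3}\widehat B,\Gamma)$.

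\textbf{Step 3: conclusion.}
Cut $Q_{0,k}$ into $n=\lfloor k/m\rfloor$ blocks of length $m$ and, possibly, one shorter block. For the latter we take the defect equal to the norm. By~\eqref{eq:growth}, $Z_k(\mu)$ is at least $\mu(K)\Gamma^{-n-1}$ times the product of the norms of the blocks. The fraction in~\eqref{eq:main} is thus at most $\Gamma^{2-n}/(\mu(K)\nu(K))$. By~\eqref{eq:plower} we may take $p=2/(\Gamma(3\log\Gamma+5))$. Since $\Gamma\geq2$, we have $p\leq1/\Gamma$, $\Gamma^{2p}\leq2$ and $p\log\Gamma\geq1/(6\Gamma)$. This gives the estimate.

For a single kernel, \eqref{eq:growth} gives $\Lambda^m\geq\widehat B/\Gamma$. Hence $\Gamma^{-3}\widehat B^2<\Lambda^{2m}$, and Theorem~\ref{th:hom} applies.

For the last assertion, we no longer normalize $\lambda$. The sequence $i_n=\inf_KQ^n\ind_K$ is positive and supermultiplicative, so $i_n^{1/n}$ converges to some $\lambda_K$. The recursions~\eqref{eq:rec1}, with $\varphi=\ind_K$, and~\eqref{eq:rec2} do not use (c). They show that first $\|Q^n\ind_K\|$, and then $\|Q^n\ind\|$, grow at rate at most $\max\{\gamma,\lambda_K\}$. Hence $\lambda_K\geq\Lambda$, and $\inf_n\lambda^{-n}i_n>0$ for every $\lambda<\Lambda$.
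\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Locally strong Feller kernels}

We first check that Theorem~\ref{th:hom} contains~\cite[Theorem~1]{FRS}. In that paper $\X$ is Polish, $W$ is bounded on compact sets, and $(K_n)_{n\geq1}$ is an increasing sequence of compact sets such that every compact set is contained in one of them. The hypotheses are the following.
\begin{enumerate}
\item[(F1)] $QW\leq\gamma_nW+b_n\ind_{K_n}$ for all $n$, with $\gamma_n\to0$.
\item[(F2)] $Q(x,\cdot)\geq\alpha_n\eta_n$ for $x\in K_n$, where $\alpha_n>0$ and $\eta_n$ is a probability measure. Moreover $Q(x,\cdot)\ll\sum_{j\geq n}2^{-j}\eta_j$ for all $x\in\X$ and all $n$.
\item[(F3)] $Q(\varphi\ind_{K_n})$ is continuous on $K_n$ for all bounded $\varphi$ and all $n$.
\end{enumerate}

\begin{prop}\label{prop:FRS}
Assume (F1)--(F3), and let $B=\|Q\|_W^2$. For every $\gamma\in(0,B]$ there is $M$ such that $Q^2$ satisfies Assumption~\ref{as:main}. Moreover $\Lambda>0$, so that Theorem~\ref{th:hom} applies with $m=2$, and $h>0$ everywhere.
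\end{prop}

\begin{proof}
Let $b=\|Q\|_W$. Choose $n$ with $b\gamma_n\leq\gamma/2$, and set $K=K_n$ and $w=\sup_KW$. Then $Q^2W\leq\gamma W$ outside $K$. The measure $\eta=\sum_{j\geq n}2^{-j}\alpha_j\eta_j$ satisfies $\eta\leq Q(y,\cdot)\ll\eta$ for all $y\in K$.

Let $\varepsilon=\gamma/(2bw)$. We claim that, for some $M'\geq1$,
\[
\forall\,x\in K,\quad\forall\,A\subset K,\qquad Q(x,A)\leq M'\eta(A)+\varepsilon.
\]
Otherwise there are $x_j\in K$ and $A_j\subset K$ with $Q(x_j,A_j)>2^j\eta(A_j)+\varepsilon$. Then $\eta(A_j)\leq2^{-j}bw$, so the sets $A_j'=\bigcup_{i\geq j}A_i$ decrease to an $\eta$-null set. The continuous functions $Q(\cdot,A_j')$ decrease to $0$ on $K$. By Dini's theorem they do so uniformly, which contradicts $Q(x_j,A_j')>\varepsilon$.

Now let $x,y\in K$ and $0\leq\varphi\leq W$. We have $Q\varphi\leq bw$ on $K$ and $Q\varphi\leq\gamma_nW$ outside $K$. Hence
\[
Q^2\varphi(x)\leq M'\eta(Q\varphi)+\varepsilon bw+\gamma_nbW(x)\leq M'Q^2\varphi(y)+\gamma W(x).
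\]
This gives~\eqref{eq:local} for $Q^2$ with $M=M'w$.

The remaining two points are as in~\cite{FRS}. Choose $x_0$ and $n_0$ with $Q(x_0,K_{n_0})>0$. By (F2), $\eta_j(K_{n_0})>0$ for some $j\geq n_0$, and then $\Lambda\geq\alpha_j\eta_j(K_j)>0$. Finally, if $h(x)=0$ for some $x$, then $\eta_j(h)=0$ for all large $j$. By (F2) this forces $Qh=0$, which is impossible.
\end{proof}

\subsection{Metropolis kernels}

On $\X=\R^d$, let $Q=\e^fP$ with
\[
P(x,dy)=r(x)\,\delta_x(dy)+q(x,y)\,dy.
\]
We assume that $f$, $r\geq0$, $q>0$, $W$ and $x\mapsto\int q(x,y)W(y)\,dy$ are continuous, and that $QW/W\to0$ at infinity. This covers, with $W=\ind$, any Metropolis kernel whose target and proposal densities are continuous and positive, provided that $f\to-\infty$.

\begin{prop}\label{prop:metropolis}
Let $r_\star=\sup\e^fr$. Then $Q$ is $W$-geometrically ergodic if and only if $\Lambda>r_\star$. In this case Assumption~\ref{as:harris} holds for any $r_\star<\gamma<\lambda<\Lambda$.
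\end{prop}

The quasi-compactness of $Q$ when $\Lambda>r_\star$ also follows from~\cite{villemonais}. Theorem~\ref{th:harris} adds an explicit rate.

\begin{proof}
Let $r_\star<\gamma<\Lambda$, and let $K$ be a closed ball outside which $QW\leq\gamma W$. By Dini's theorem there is a closed ball $K'$ such that
\[
\forall\,x\in K,\qquad\e^{f(x)}\int_{\R^d\setminus K'}q(x,z)W(z)\,dz\leq\gamma-r_\star.
\]
The function $\e^{f(x)}q(x,z)$ is bounded above and below by positive constants on $K\times K'$. This gives~\eqref{eq:local} for some $M$. Since $\inf_KQ(W\ind_K)/W>0$, Theorem~\ref{th:harris} applies.

Conversely, assume~\eqref{eq:geom}, and apply it to $\varphi=\ind_{\{x\}}$ where $x$ is not an atom of $\mu^\star$. We obtain $(\e^{f(x)}r(x)/\Lambda)^k\leq C\alpha^k$ for all $k$. Such points are dense, so $r_\star\leq\alpha\Lambda$.
\end{proof}

\begin{remark}
The case $\Lambda=r_\star$ does occur, as in Kingman's condensation model~\cite{kingman}. Take $d=1$, $W=\ind$, $P(x,\cdot)=(\delta_x+\nu)/2$ with $\nu$ Gaussian, and $\e^{-f(x)}=1+\nu(|\cdot|^{-1/2})\sqrt{|x|}$. For $z>1/2$, the bounded function $w=(2z\e^{-f}-1)^{-1}$ satisfies $\nu(w)\leq1$, $Qw\leq zw$ and $Q\ind\leq2zw$. Hence $\Lambda=1/2=r_\star$. A Lyapunov condition and a minorization on compact sets are therefore not enough on their own.
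\end{remark}

\subsection{Convergence uniform in the time step on unbounded spaces}

Let $b:\R^d\to\R^d$ be globally Lipschitz and let $f$ be locally bounded. Denote by $P_{\Dt}$ the kernel of the Euler scheme
\[
x_{k+1}=x_k+\Dt\,b(x_k)+\sqrt{\Dt}\,G_k,
\]
where the $G_k$ are independent standard Gaussian vectors, and set $Q_{\Dt}=\e^{\Dt f}P_{\Dt}$. We assume that, for some $a\geq0$ and $\varepsilon>0$,
\begin{equation}\label{eq:conf}
f(x)+2a\,b(x)\cdot x+(2a^2+\varepsilon a)|x|^2\xrightarrow[|x|\to+\infty]{}-\infty,
\end{equation}
and we take $W(x)=\e^{a|x|^2}$. The choice $a=0$ covers all potentials $f\to-\infty$. If $b(x)\cdot x\leq C-c|x|^2$ and $f_+=o(|x|^2)$, any $a\in(0,c)$ is admissible.

Write $\widetilde Q\varphi=Q_{\Dt}(W\varphi)/W$, $N=\lceil1/\Dt\rceil$ and $S=\widetilde Q^N$, and let $D_R$ be the closed ball of radius $R$ centered at the origin. The following estimates are proved in Appendix~\ref{app:euler}.

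\begin{lemma}\label{lem:euler}
There is $\Dt^*\in(0,1]$ such that the following holds, with constants independent of $\Dt\in(0,\Dt^*]$.
\begin{enumerate}
\item[(i)] There is $B$ such that $\widetilde Q^r\ind\leq B$ for $0\leq r\leq N$. Moreover $S\ind(x)\to0$ as $|x|\to+\infty$, uniformly in $\Dt$.
\item[(ii)] For all $R,\gamma>0$ there is $M$ such that $S\varphi(x)\leq MS\varphi(y)+\gamma$ for all $x,y\in D_R$ and $0\leq\varphi\leq1$.
\item[(iii)] For all $R,T>0$ there are $R',c>0$ such that $\widetilde Q^k\ind_{D_{R'}}\geq c$ on $D_R$ whenever $k\Dt\leq T$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:euler}
Assume~\eqref{eq:conf}. For every $\Dt\in(0,\Dt^*]$, the kernel $Q_{\Dt}$ is $W$-geometrically ergodic, with invariant measure $\mu^\star_{\Dt}$. There exist $\kappa>0$ and, for every $\mu\in\PW$, a constant $C_\mu$ such that
\[
\forall\,\Dt\in(0,\Dt^*],\quad\forall\,k\geq0,\qquad\|\Phi_k(\mu)-\mu^\star_{\Dt}\|_W\leq C_\mu\,\e^{-\kappa k\Dt}.
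\]
\end{theorem}

The corresponding statement in~\cite[Section~3.3]{FRS} is restricted to the torus and assumes a global two-sided bound on the kernel. Uniform bounds on the growth of the mass on $\R^d$, for bounded $f$ and an implicit scheme, are obtained in~\cite{jin}.

\begin{proof}
All constants below are independent of $\Dt$. By (iii), there is a ball $K_0$ with $S\ind_{K_0}(0)\geq c_0>0$. By (ii) with $\gamma=c_0/2$, the function $S\ind_{K_0}$ is then bounded below by a positive constant on every ball. Let $\lambda\in(0,B]$ be such a constant on $K_0$. The spectral radius of $S$ is at least $\lambda$.

Set $\gamma=\lambda^2/(2B)$. By (i), $S\ind\leq\gamma$ outside some ball $K$. By (ii), $S$ satisfies Assumption~\ref{as:main} with weight $\ind$ and constants $(B,\gamma,M)$. Theorem~\ref{th:hom} gives the first assertion.

Write $k=nN+r$ with $0\leq r<N$. Since $S^{n+1}\ind\leq B\widetilde Q^k\ind$,
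\[
Z_k(\mu)\geq\lambda^n\,\widetilde\mu(S\ind_{K_0})/B,\qquad Z_k(\mu^\star_{\Dt})\geq\lambda^{n+1}/B.
\]
We apply Theorem~\ref{th:main} to $S,\dots,S,\widetilde Q^r$, the last kernel having defect $B$. This gives $\|\Psi_k(\mu)-\Psi^\star\|_W\leq C_\mu'2^{-pn}$, where $p=p(M,\log(B/\gamma))$ and $n\geq k\Dt/2-1$.

It remains to pass to $\Phi_k$. The probability measure $\pi=W\Psi^\star$ satisfies $\lambda\leq\pi(S\ind)\leq\lambda/2+B\pi(K)$. Hence $\mu^\star_{\Dt}(W)=1/\pi(1/W)\leq(2B/\lambda)\sup_KW$. By~\eqref{eq:convert}, the announced estimate holds as soon as $k\Dt$ exceeds some $T_\mu$. For $k\Dt\leq T_\mu$, the quantity $\Phi_k(\mu)(W)=\widetilde\mu(\widetilde Q^k\ind)/\widetilde\mu(\widetilde Q^kW^{-1})$ is bounded by (i) and (iii).
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{th:main} uses neither compactness nor an eigenvector. Once the kernel is transformed by the mass $h$ that remains to be created, two trajectories face an alternative. Either they can be coupled with a probability controlled by $1/M$, or the product of their values of $1/h$ decreases. The quantity $[\varphi,h]_p$ records both gains.

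Several ingredients come from earlier work. The oscillation of ratios is due to Hopf~\cite{hopf}, and the time-dependent $h$-transform is standard~\cite{BCGM,DHJ}. Pairs of trajectories were used to prove forgetting on unbounded spaces in~\cite{KV,DFMP}. The combination of a distance with a power of a Lyapunov function appears for Markov chains in~\cite{HMS}. Conditions close to~\eqref{eq:local} appear in~\cite{velleret,villemonais}. For Markov kernels, \eqref{eq:local} is approximate differential privacy, and the matrix $A$ of Theorem~\ref{th:opt} is a reduction to two states of the extremal mechanism of~\cite{KOV}. To our knowledge, Assumption~\ref{as:main}, Lemma~\ref{lem:contraction} and the resulting rates are new.

We have not determined the exact best exponent in~\eqref{eq:main}. It lies between $p(M,L)$ and $\bar p$, and Remark~\ref{rem:golden} shows that it can be strictly smaller than $\bar p$. We make no optimality claim for the rate in Theorem~\ref{th:harris}. Finally, the constant $M$ in Proposition~\ref{prop:FRS} is obtained by compactness, so the rate under (F1)--(F3) is explicit only once~\eqref{eq:local} has been quantified.

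\appendix

\section{An elementary inequality}

\begin{lemma}\label{lem:scalar}
Let $L>0$, $\theta=\e^{-L}$, $p\in(0,1/2]$, $\rho=\theta^p$ and $C=1+5/L$. For all $u\in[0,1]$,
\[
g(u):=(1-u)^{1-p}\theta^p+u^{1-p}(1-\theta)^p\leq\rho+(1-\rho)\min\{1,\sqrt{Cu}\}.
\]
\end{lemma}

\begin{proof}
Hölder's inequality gives $g\leq1$. We may thus assume that $u\leq1/C\leq1-\theta$, so that $w:=\sqrt{u(1-\theta)}\geq u$. By concavity and by the arithmetic-geometric mean inequality,
\[
(1-u)^{1-p}\leq1-(1-p)u,\qquad u^{1-p}(1-\theta)^p=u^{1-2p}w^{2p}\leq(1-2p)u+2pw.
\]
Since $1/\rho-1\geq pL$, we have $p\rho\leq(1-\rho)/L$. Therefore
\[
g(u)-\rho\leq(1-\rho)\big[(1-2p)u+2pw\big]+p\rho(2w-u)\leq(1-\rho)\Big(1+\frac2L\Big)w.
\]
It remains to check that $(1+2/L)^2(1-\theta)\leq C$, which is equivalent to $(4-L)\e^L\leq(L+2)^2$. This follows from
\[
(4-L)\e^L=\sum_{n\geq0}\frac{4-n}{n!}L^n\leq4+3L+L^2+L\Big(\frac{L^2}6-\frac{L^4}{120}\Big)
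\]
and from $L^2/6-L^4/120\leq5/6$.
\end{proof}

\section{Proof of Lemma~\ref{lem:contraction}}\label{app:contraction}

Dividing $Q$ by $B$ divides $[Q\varphi,Qh]_p$ by $B^{2p}$. We may therefore assume that $B=1$, the defect being now $\theta=\gamma/B=\e^{-L}$. Let $\rho=\theta^p$ and $c=[\varphi,h]_p$.

\subsubsection*{Step 1: reduction to two probability measures}

Fix $x_1,x_2\in\X$, and write $q_i=Q(x_i,\cdot)$ and $t_i=q_i(h)$. If some $t_i$ vanishes, so does $q_i(\varphi)$, and there is nothing to prove for this pair. Otherwise let $P_i=hq_i/t_i$. These probability measures are carried by $\{h>0\}$. On this set, $\phi=\varphi/h$ satisfies $|\phi(z)-\phi(z')|\leq c\,h(z)^{-p}h(z')^{-p}$. We must show that
\[
|P_1(\phi)-P_2(\phi)|\leq c\rho\,(t_1t_2)^{-p}.
\]
The measures $\xi_1=(P_1-P_2)_+$ and $\xi_2=(P_2-P_1)_+$ have the same mass $\tau\leq1$, and we may assume that $\tau>0$. Then
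\[
|P_1(\phi)-P_2(\phi)|=\frac1\tau\Big|\iint\big(\phi(z)-\phi(z')\big)\,\xi_1(dz)\,\xi_2(dz')\Big|\leq\frac c\tau\,\xi_1(h^{-p})\,\xi_2(h^{-p}).
\]
It is thus enough to prove that
\begin{equation}\label{eq:goal}
\tau^{-1}\xi_1(h^{-p})\,\xi_2(h^{-p})\leq\rho\,(t_1t_2)^{-p}.
\end{equation}
We will use the following consequence of Hölder's inequality, valid for positive measures $\zeta$ and $\sigma$:
\begin{equation}\label{eq:holder}
\zeta\leq h\sigma/t_i\quad\Longrightarrow\quad\zeta(h^{-p})\leq\zeta(\ind)^{1-p}\,\sigma(\ind)^p\,t_i^{-p}.
\end{equation}
With $\zeta=\xi_i$ and $\sigma=q_i$, it bounds the left-hand side of~\eqref{eq:goal} by $\tau^{1-2p}\big(q_1(\ind)q_2(\ind)\big)^p(t_1t_2)^{-p}$. This proves~\eqref{eq:goal} if one of the masses $q_i(\ind)$ is at most $\theta$. From now on both masses exceed $\theta$. In particular $L>0$.

\subsubsection*{Step 2: splitting of the rows}

Let $M_1$ be the smallest constant such that $q_1(\chi)\leq M_1q_2(\chi)+\theta$ for all $0\leq\chi\leq1$, and define $M_2$ symmetrically. Both are finite, as one sees by taking one test function equal to $\ind$ in~\eqref{eq:cross}. Taking suprema over both test functions in~\eqref{eq:cross} gives $M_1M_2\leq M^2$.

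The measure $(q_1-M_1q_2)_+$ has mass at most $\theta<q_1(\ind)$. Adding to it a suitable fraction of the rest of $q_1$, we obtain a decomposition into positive measures
\[
q_1=R_1+T_1,\qquad R_1(\ind)=\theta,\qquad T_1(\ind)\leq1-\theta,\qquad T_1\leq M_1q_2.
\]
Set $\zeta_1=(hT_1/t_1-P_2)_+$ and $m_1=M_1t_2/t_1$. Then
\[
0\leq\xi_1-\zeta_1\leq hR_1/t_1,\qquad\zeta_1\leq hT_1/t_1,\qquad\zeta_1\leq(m_1-1)_+P_2.
\]
Define $\zeta_2$ and $m_2$ symmetrically, and let $u_i=\zeta_i(\ind)/\tau\in[0,1]$. Applying~\eqref{eq:holder} separately to $\xi_i-\zeta_i$ and to $\zeta_i$ gives $\xi_i(h^{-p})\leq\tau^{1-p}g(u_i)\,t_i^{-p}$, with $g$ as in Lemma~\ref{lem:scalar}. So~\eqref{eq:goal} reduces to
\begin{equation}\label{eq:goal2}
\tau^{1-2p}g(u_1)g(u_2)\leq\rho.
\end{equation}

\subsubsection*{Step 3: the overlap}

Let $A$ be a positive set in a Hahn decomposition of $P_1-P_2$. Then $\zeta_1$ is carried by $A$, $\zeta_2$ is carried by $A^c$, and $P_2(A)+P_1(A^c)=1-\tau$. Since $m_1m_2\leq M^2$, we have $(m_1-1)_+(m_2-1)_+\leq(M-1)^2$. With $s=\sqrt{u_1u_2}$, it follows that
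\begin{equation}\label{eq:overlap}
\tau s\leq(M-1)\sqrt{P_2(A)P_1(A^c)}\leq\frac{(M-1)(1-\tau)}2.
\end{equation}

\subsubsection*{Step 4: conclusion}

For $U,V\in[0,1]$ we have
\[
\big(\rho+(1-\rho)U\big)\big(\rho+(1-\rho)V\big)=\rho+(1-\rho)UV-\rho(1-\rho)(1-U)(1-V).
\]
Lemma~\ref{lem:scalar} therefore yields
\[
g(u_1)g(u_2)\leq\rho+(1-\rho)v,\qquad v=\min\{1,Cs\}.
\]
If $M=1$, then $s=0$ by~\eqref{eq:overlap}, and~\eqref{eq:goal2} follows. If $M>1$, then~\eqref{eq:overlap} and the definition~\eqref{eq:p} of $\ell$ give
\[
\frac1\tau\geq1+\frac{2s}{M-1}\geq1+v(\e^\ell-1).
\]
The condition $p\leq p(M,L)$ means that $(1-2p)\ell\geq pL$. By concavity of $t\mapsto t^{1-2p}$,
\[
\tau^{-(1-2p)}\geq1+v\big(\e^{(1-2p)\ell}-1\big)\geq1+v\Big(\frac1\rho-1\Big)=\frac{\rho+(1-\rho)v}{\rho}.
\]
This proves~\eqref{eq:goal2}, and the lemma.

\section{Proof of Lemma~\ref{lem:euler}}\label{app:euler}

Assume that $\Dt\leq1$ and $4a\Dt\leq1$. A Gaussian computation shows that $\widetilde Q=\e^{\Dt\widetilde f}\widetilde P$. Here $\widetilde P$ is the Euler kernel with the Lipschitz drift $\widetilde b(x)=b(x)+2ax$ and the step $t=\Dt/(1-2a\Dt)\in[\Dt,2\Dt]$, and
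\[
\widetilde f(x)=f(x)+\frac{2a\,b(x)\cdot x+2a^2|x|^2+a\Dt\,|b(x)|^2}{1-2a\Dt}-\frac{d}{2\Dt}\log(1-2a\Dt).
\]
Thus $\widetilde f=f+2a\,b\cdot x+2a^2|x|^2+ad+O\big(a\Dt(1+|x|^2)\big)$. By~\eqref{eq:conf}, for $\Dt^*$ small enough, the functions $\widetilde f$ are bounded on balls, are bounded above by some $F\geq0$, and tend to $-\infty$ at infinity, all uniformly in $\Dt\leq\Dt^*$. Since $N\Dt\leq2$, we may take $B=\e^{2F}$.

Let $(x_k)$ be the chain with kernel $\widetilde P$ started at $x$, and fix $T>0$. Set $w_k=\sqrt t\sum_{i<k}G_i$ and $\Xi=\max_{k\Dt\leq T}|w_k|$. Doob's inequality gives $\E\,\Xi^2\leq8dT$. The quantity $1+\Xi+|x_k-w_k|$ is multiplied at each step by a factor between $1-Ct$ and $1+Ct$, where $C$ depends only on $\widetilde b$. Decreasing $\Dt^*$ so that $Ct\leq1/2$, we obtain
\begin{equation}\label{eq:gronwall}
\forall\,k\leq T/\Dt,\qquad|x|/C_T-1-2\Xi\leq|x_k|\leq C_T(1+|x|+\Xi).
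\end{equation}
We now use the formula $\widetilde Q^k\varphi(x)=\E\big[\varphi(x_k)\exp(\Dt\sum_{i<k}\widetilde f(x_i))\big]$. The upper bound in~\eqref{eq:gronwall} gives (iii). The lower bound, with $T=2$ and $N\Dt\geq1$, completes the proof of (i).

For (ii) we use a coupling by change of measure, in the spirit of~\cite{ATW}. Let $x,y\in D_R$ and $y_k=x_k+(1-k/N)(y-x)$, so that $y_0=y$ and $y_N=x_N$. Then
\[
y_{k+1}=y_k+t\,\widetilde b(y_k)+\sqrt t\,\big(G_k+\sqrt t\,u_k\big),\qquad
u_k=\widetilde b(x_k)-\widetilde b(y_k)-\frac{y-x}{Nt}.
\]
The vector $u_k$ depends only on $G_0,\dots,G_{k-1}$, and $|u_k|\leq2R(1+\mathrm{Lip}\,\widetilde b)$ because $Nt\geq1$. Under the probability measure with density
\[
\mathcal Z=\exp\Big(-\sum_{k<N}\big(\sqrt t\,u_k\cdot G_k+\tfrac t2|u_k|^2\big)\Big),
\]
the vectors $G_k+\sqrt t\,u_k$, $k<N$, are independent standard Gaussian vectors. Hence
\[
S\varphi(y)=\E\Big[\mathcal Z\,\varphi(x_N)\exp\Big(\Dt\sum_{k<N}\widetilde f(y_k)\Big)\Big].
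\]
Since $Nt\leq4$, the expectation $\E|\log\mathcal Z|$ is bounded in terms of $R$. By Markov's inequality and~\eqref{eq:gronwall}, there is an event of probability at least $1-\gamma/B$ on which $1/\mathcal Z$, $\max_{k\leq N}|x_k|$ and $\max_{k\leq N}|y_k|$ are bounded in terms of $R$ and $\gamma$. On this event, the integrand in $S\varphi(x)$ is at most a constant $M$ times the integrand in $S\varphi(y)$. The complementary event contributes at most $\gamma$ to $S\varphi(x)$. This proves (ii).

\end{document}
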